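\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\LL}{\mathbb L}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Exactly one stable collapsing open universe for a supercritical nonminimally coupled scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar field with a quartic potential and curvature coupling $0<\xi<1/6$, above the critical value $\hat\phi_c$. Morishima and Futamase found numerically that open isotropic universes in this regime collapse in finite time. We determine which of these collapses survive localized perturbations with no symmetry, using the full nonlinear equations. For each choice of the couplings, exactly one collapsing isotropic solution is stable. All nearby universes become isotropic and end, after a finite proper time, in the same self-similar crunch. Every other collapsing isotropic solution is unstable: arbitrarily small, compactly supported perturbations produce shear or acceleration of a fixed relative size before the crunch.
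\end{abstract}

\section{Introduction}

A coupling $\frac12\xi R\phi^2$ with $0<\xi<1/6$ singles out two values of a scalar field, $\phi_c=\xi^{-1/2}$ and $\hat\phi_c=[\xi(1-6\xi)]^{-1/2}$, in units $8\pi G=1$. The effective gravitational constant changes sign at $\phi_c$, where the shear generically diverges \cite{Star,FM}. Above $\hat\phi_c$ an isotropic universe must be open. Morishima and Futamase \cite{MF} integrated the open isotropic equations for $V=\lambda\phi^4/4!$, with one choice of $(\xi,\lambda)$ and several initial values. In their solutions the field diverges and the universe collapses in finite time, sometimes after a bounce. A later phase-space study of the curved models \cite{KAL} also assumes isotropy. Since contraction usually amplifies shear, it is not clear that any of these collapses can occur without exact symmetry.

Related results do not settle the question. Stable singularity formation is known for an ordinary scalar field \cite{RS,FU}, and future stability is known for the expanding open Milne universe \cite{WY}. Here, in the Einstein frame, the field is a ghost and the scale factor stays between two positive constants for infinite time. Static ghost universes have been shown to be linearly stable in the closed case \cite{BT}. Parametric resonance is a known linear instability of oscillating universes \cite{GHRT}. Small-data global existence holds for a class of quasilinear wave equations on hyperbolic space \cite{DW}. Gravitational waves on $\HH$, however, have a threshold resonance that scalar waves lack, and their linear decay rate is only $t^{-1/2}$.

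We prove that, for every $\xi\in(0,1/6)$ and $\lambda>0$, exactly one collapsing isotropic solution is nonlinearly stable under localized perturbations and all the others are nonlinearly unstable. In particular, finite-time collapse holds for an open set of data without symmetry. To our knowledge neither statement was known.

Section 2 describes the isotropic solutions and collects estimates for waves on $\HH$. Section 3 states and proves the theorem. Section 4 discusses its scope.

\section{General consideration}

\subsection{Non-minimal coupling above the critical value}

The physical metric $g_J$ and the field $\phi>\hat\phi_c$ have the Lagrangian
\[
\tfrac12(1-\xi\phi^2)R_J-\tfrac12(\nabla\phi)^2-\lambda\phi^4/24 .
\]
Define $g$, $\chi$ and $W$ by
\[
g_J=\Omega^2g,\quad \Omega^2=\frac{48\xi^2}{\lambda(\xi\phi^2-1)},\quad
\frac{d\chi}{d\phi}=\frac{(\phi^2/\hat\phi_c^2-1)^{1/2}}{\xi\phi^2-1},\quad
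W=\frac{2\xi^2\phi^4}{(\xi\phi^2-1)^2}.
\]
Up to a divergence and a constant factor, the Lagrangian becomes $\frac12R+\frac12(\nabla\chi)^2+W$. The field equations are therefore
\begin{equation}\label{E}
\mathrm{Ric}_g=-d\chi\otimes d\chi-Wg,\qquad \Box_g\chi=W_\chi ,
\end{equation}
with $W>2$ and $W_\chi<0$. We use the field as a clock and put
\[
t=\chi/\sqrt2,\qquad w(t)=W,\qquad \kappa=\sqrt{2\xi/(1-6\xi)} .
\]
A dot means $\partial_t$. For large $t$, $\phi^{-2}$ is an analytic function of $e^{-2\kappa t}$ with a simple zero. Hence $w-2$ and its derivatives are $O(e^{-2\kappa t})$, and
\begin{equation}\label{tau}
\tau(t):=\int_t^\infty\Omega\,dt=\kappa^{-1}\Omega\,\bigl(1+O(e^{-2\kappa t})\bigr)\asymp e^{-\kappa t}.
\end{equation}

\subsection{Isotropic collapsing universes}

Let $\gamma$ be the metric of $\HH$ with curvature $-1$. For an isotropic solution, let $a$ be the scale factor of $g$, let a prime denote the derivative in the proper time of $g$, and put $p=a^3\chi'$. Then
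\begin{equation}\label{F}
a'^2+\frac{p^2}{6a^4}+\frac{Wa^2}3=1,\qquad a''=\frac{p^2}{3a^5}-\frac{Wa}3,\qquad p'=-a^3W_\chi>0 .
\end{equation}
We call the solution \emph{collapsing} if $\phi\to\infty$ to the future, as in \cite{MF}.

\begin{lemma}\label{bg}
A solution is collapsing if and only if $p>0$ at some time. In that case $p\to p_\infty\in(0,\sqrt2]$ and the metric is $\bar g=-\bar N^2dt^2+a^2\gamma$, with $\bar N=\sqrt2a^3/p$.

Exactly one solution, up to time translation, has $p_\infty=\sqrt2$. For it, $a-1$, $\bar N-1$ and their derivatives are $O(e^{-\kappa t})$. For every other collapsing solution, $a$ converges exponentially, with all derivatives, to a nonconstant periodic solution of the first two equations \eqref{F} with $W=2$, $p=p_\infty$.
\end{lemma}

\begin{proof}
Necessity of $p>0$ is clear. Once $p>0$ it increases. The first equation gives $p^2/6\le a^4\le 9/4$ and $p^2\le6a^4-4a^6\le2$. So the solution is global, $\chi'$ lies between positive constants, and $p_\infty-p=O(e^{-2\kappa t})$.

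The function $I=a'^2+p_\infty^2/(6a^4)+2a^2/3$ then equals $1+O(e^{-2\kappa t})$. If $p_\infty<\sqrt2$, the curve $I=1$ is a periodic orbit of the limiting system. The angle variable near it has derivative equal to a constant plus $O(e^{-2\kappa t})$, which gives the last claim.

If $p_\infty=\sqrt2$, then $I$ has a nondegenerate minimum $1$ at $(1,0)$, so $z=(a-1,a')=O(e^{-\kappa t})$. Eliminating $p$ by the first equation gives
\[
\dot z=Jz+\mathcal N,\qquad \mathcal N=O(|z|^2+e^{-2\kappa t}),\qquad \partial_z\mathcal N=O(|z|+e^{-2\kappa t}),
\]
where $J$ has eigenvalues $\pm2i$. For large $t$ the map $z\mapsto-\int_t^\infty e^{(t-t')J}\mathcal N\,dt'$ is a contraction on $\{|z|\le e^{-\kappa t/2}\}$. This gives existence and uniqueness. The third equation \eqref{F} follows by differentiating the first.
\end{proof}

By \eqref{tau}, the physical scale factor $\Omega a$ of each collapsing solution reaches zero in finite proper time.

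\subsection{Waves on hyperbolic space}

From now on $\nabla$, $\dv$, $\tr$ and unmarked norms refer to $\gamma$. We write $\Delta=-\nabla^i\nabla_i$, $\jt=1+|t|$, and $\partial$ for $\partial_t$ or $\nabla$. Let $r$ be the distance from a point $o$. The spaces $H^k_b$ and $C^k_b$ are normed by the $L^2$ and supremum norms of $e^{br}\nabla^jf$, $j\le k$.

Kato's inequality gives $\Delta\ge1$ on all tensors. Hence $\Delta+2:H^{k+2}_b\to H^k_b$ is an isomorphism for $b^2<3$. Since $\Delta(\cosh r)^{-b}\ge0$ for $0\le b\le2$, the maximum principle gives the same in weighted H\"older spaces for those $b$. Both facts persist under small changes of the coefficients.

Put $A=\Delta+4$ on functions and $A=\Delta-2$ on trace-free symmetric tensors. Let $\LL Y$ be the trace-free part of $\mathcal L_Y\gamma$. Trace-free tensors split orthogonally into tensors $\LL d\psi$, tensors $\LL Y$ with $\dv Y=0$, and divergence-free tensors. Call the projections $P_0,P_1,P_2$, and set $P_0=1$ on functions. Commuting derivatives gives
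\[
A\LL=\LL(\Delta+2),\qquad(\Delta+2)d=dA,\qquad\dv\LL=-(\Delta+2)+\tfrac13d\dv .
\]
It follows that
\begin{equation}\label{proj}
-\LL\dv=\tfrac43(A-1)P_0+AP_1,\qquad A(A-1)P_2=(A+\LL\dv)(A-1+\tfrac34\LL\dv).
\end{equation}

We use the Plancherel theorem for tensors on $\HH$ \cite{CH,Cam} in the following form. For $z\in S^2$ let $e^{-B_z(y)}=\cosh r-\sinh r\cos\vartheta$, where $\vartheta$ is the angle at $o$ between $y$ and $z$. Thus $|B_z|\le r$. There are pointwise linear maps $\Pi_m(y,z)$, of norm at most one and independent of $\rho$, such that $\hat f_m(\rho,z)=\int e^{(1-i\rho)B_z}\Pi_mf\,dy$ satisfies
\begin{equation}\label{Pl}
\langle\Phi(A)P_mf,f'\rangle=c_m\int_{\mathbb R}\int_{S^2}\Phi(\rho^2+5-m^2)\,\hat f_m\cdot\overline{\hat f'_m}\,(\rho^2+m^2)\,dz\,d\rho
\end{equation}
with $c_m>0$. In particular $A\ge1$.

To bound the kernel of $\Phi(A)P_m$ at two points a distance $d$ apart, put $o$ at one of them. Since $e^{B}\,d\cos\vartheta=dB/\sinh d$, the kernel is at most
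\begin{equation}\label{ker}
\frac C{\sinh d}\int_{-d}^d\Bigl|\int_{\mathbb R}\Phi(\rho^2+5-m^2)(\rho^2+m^2)e^{i\rho B}d\rho\Bigr|\,dB .
\end{equation}

\begin{lemma}\label{lin}
Let $S(t)=A^{-1/2}\sin(tA^{1/2})$, $P=1-P_1$ and $\pi(A)=[(A-1)(A-4)(A-5)]^2$.

(i) Let $0<\eta<1/4$ and $j=0,1$. As maps $C^8_{1+2\eta}\to C^0_{1-\eta}$,
\[
\|\partial_t^jSP\|\lesssim\jt^{-1/2},\qquad\|\partial_t^j(\ddot S+S)P\|\lesssim\jt^{-3/2},\qquad\|A^{-1}P_1\|\lesssim1 .
\]

(ii) For $b>0$, $k\ge0$ and $j=0,1,2$,
\[
\|\pi(A)\partial_t^jS(t)f\|_{H^k_{-b}}\lesssim\jt^{-2}\|f\|_{H^{k+11+j}_b}.
\]
\end{lemma}

\begin{proof}
(i) Write $f=A^{-4}A^4f$, so that the amplitudes in \eqref{ker} are $O(\rho^{-4})$ at infinity. The phase $(\rho^2+5-m^2)^{1/2}$ has a single, nondegenerate critical point $\rho=0$, and its derivative is bounded below away from it. By stationary phase, the inner integral is $O(\jt^{-1/2}\langle B\rangle^4)$. It is $O(\jt^{-3/2}\langle B\rangle^4)$ if the amplitude vanishes at $\rho=0$. This happens for $m=0$, and for $m=2$ when the factor $1-A=-\rho^2$ is present.

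Each kernel is thus bounded by the stated time factor times $C\varphi(d)$, where $\varphi(d)=\sinh(\eta d)/(\eta\sinh d)\asymp e^{-(1-\eta)d}$. Since $\varphi$ is a radial eigenfunction of $\Delta$, the mean value property gives
\[
\int\varphi(d(y,y'))e^{-(1+2\eta)r(y')}dy'=\varphi(r(y))\int\varphi(r)e^{-(1+2\eta)r}dy'.
\]
The last integral is finite, which proves (i).

(ii) If $f$ is supported in $r\le R$, then $(1+i\rho)^l(m+i\rho)\hat f_m$ is the Fourier transform of a function supported in $|B|\le R$. By \eqref{Pl}, its first two $\rho$-derivatives have $L^2$ norm $\lesssim\langle R\rangle^2\|f\|_{H^l}$. Summing over unit shells bounds them by $\|f\|_{H^l_b}$ in general.

For even $k$, apply $A^{k/2}$, pair with $f'\in H^0_b$, and integrate by parts twice in \eqref{Pl}. No singularity appears, because $\pi=O(\rho^4)$ at $\rho=0$. Interior elliptic estimates then give (ii). Odd $k$ follows by interpolation.
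\end{proof}

\section{Inhomogeneous open universe with non-minimal coupling}

\subsection{Field equations and result}

We keep $\chi=\sqrt2\,t$ and write
\[
g=-N^2dt^2+q_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\]
Put $\ell=\log N$, $D=\partial_t-\mathcal L_\beta$ and $K=Dq/2N$. Let $\theta$ be the $q$-trace of $K$ and $\sigma$ its trace-free part. The shear $\sigma$ and the acceleration $d\ell$ of the normals to the surfaces of constant $\phi$ do not depend on coordinates. They vanish in every isotropic solution. Equations \eqref{E} read
\begin{gather}
R_q+\tfrac23\theta^2-|\sigma|_q^2=-2N^{-2}-2w,\qquad \dv_qK=d\theta,\qquad N\theta=D\ell-\tfrac12N^2\dot w,\label{con}\\
DK=\mathrm{Hess}_qN-N(\mathrm{Ric}_q+wq+\theta K-2K\cdot K).\label{ev}
\end{gather}

Fix a collapsing solution and a time $t_0$ at which $p>0$. By \emph{data} we mean a smooth pair $(q,K)$ on the slice $t=t_0$ with $\dv_qK=d\theta$ and $(q-\bar q,K-\bar K)\in H^k_{3/2}$ for all $k$. For small data the first equation \eqref{con} determines $N$. For example, any small compactly supported change of $\bar q$ is allowed, with $K=\bar\theta q/3$.

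\begin{theorem}
Let $0<\xi<1/6$ and $\lambda>0$.

(a) The collapsing solution with $p_\infty=\sqrt2$ is stable. There are $k_0,\epsilon_*,C$ such that all data within $\epsilon\le\epsilon_*$ of it in $H^{k_0}_{3/2}$ generate a solution on $[t_0,\infty)\times\HH$ with
\[
|g-\bar g|\le C\epsilon\langle t-t_0\rangle^{-1/2},\qquad |K-\bar K|+|d\ell|\le C\epsilon\langle t-t_0\rangle^{-2/5}.
\]
Every future causal curve from the slice $t$ has physical length at most $(1+o(1))\tau(t)$. As $\tau\to0$, the metric $g_J$ approaches $-d\tau^2+\kappa^2\tau^2\gamma$ with relative error $O(|\log\tau|^{-1/2})$. Uniformly in space,
\[
\tau^2\phi^2\to24(1-6\xi)/\lambda,\qquad\tau\theta_J\to-3,\qquad\tau^2R_J\to3(8\xi-1)/\xi .
\]

(b) Every other collapsing solution is unstable. There is a $\delta_0>0$ and a sequence of data, differing from its data on compact sets and converging to them in every $H^k_{3/2}$, such that $|\sigma|+|d\ell|\ge\delta_0$ at some point of each development.
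\end{theorem}

We fix the spatial coordinates by a weighted version of the spatially harmonic gauge of \cite{AM}:
\begin{equation}\label{gauge}
q^{jk}C^i_{jk}=q^{ij}\partial_j\ell,\qquad C=\Gamma(q)-\Gamma(\gamma).
\end{equation}
With $U^i=q^{jk}C^i_{jk}$, DeTurck's identity is
\[
\mathrm{Ric}_q-\tfrac12\mathcal L_Uq=-\tfrac12q^{ij}\nabla_i\nabla_jq-(\tr_q\gamma)q+\gamma+O(|\nabla q|^2).
\]
In the gauge \eqref{gauge}, $\frac12\mathcal L_Uq=\mathrm{Hess}_q\ell$ cancels the second derivatives of $N$ in \eqref{ev}. Equation \eqref{ev}, Raychaudhuri's equation and the time derivative of \eqref{gauge} become, with the help of \eqref{con},
\begin{align}
(D^2-N^2q^{ij}\nabla_i\nabla_j)q&=2N^2[(\tr_q\gamma-w)q-\gamma]+\mathcal Q,\label{q}\\
(D^2-N^2q^{ij}\nabla_i\nabla_j)\ell&=2-wN^2+N\theta D\ell-\tfrac13(N\theta)^2-N^2|\sigma|_q^2+\tfrac12D(N^2\dot w),\label{l}
\end{align}
\begin{multline}\label{b}
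-q^{jk}\nabla_j\nabla_k\beta^i+(\tr_q\gamma)\beta^i-q^{ij}\gamma_{jk}\beta^k\\
=-2NK^{jk}C^i_{jk}+[4NK^{ij}-(2N\theta+N^2\dot w)q^{ij}]\partial_j\ell .
\end{multline}
Here $\mathcal Q$ is a quadratic form in $(Dq,D\ell,\nabla q,\nabla\ell)$ with coefficients smooth in $(q,\ell)$. We write
\[
q=a^2(\gamma+h),\qquad\ell=\bar\ell+n,\qquad u=(n,\tr h,\mathring h),
\]
where $\mathring h$ is the trace-free part of $h$. Then \eqref{gauge} is
\begin{equation}\label{g2}
\dv\mathring h=d(n+\tfrac16\tr h)+\mathcal G,\qquad\mathcal G=O(h)\nabla h .
\end{equation}

\emph{Local theory.} Let $\hat\Gamma$ be the connection of $-dt^2+\gamma$ and put $Z^\mu=g^{\alpha\beta}(\Gamma-\hat\Gamma)^\mu_{\alpha\beta}+\frac12\dot w\delta^\mu_0$. The equation
\[
\mathrm{Ric}_g+2dt^2+wg=\tfrac12\mathcal L_Zg
\]
is a quasilinear wave system, and $\bar g$ solves it. The Bianchi identity gives $\Box_gZ_\nu+R_{\nu\mu}Z^\mu+4Z^0\partial_\nu t=0$, and $Z^0=0$ is the scalar field equation. The usual wave-gauge argument \cite{CB} therefore gives local solutions of \eqref{E} in the spaces $H^k_{3/2}$, with Cauchy stability and smooth dependence on parameters.

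Condition \eqref{gauge} says that the identity of each slice is a harmonic map into $\HH$ with weight $N$. The linearization of this equation is the invertible operator on the left of \eqref{b}. So \eqref{gauge} can be imposed on each slice by the implicit function theorem. While $(u,\dot u)$ stays small in $C^4$, energy estimates for \eqref{q}--\eqref{b} keep all $H^k_{3/2}$ norms finite, and the solution can be continued.

\subsection{The stable collapse}

We prove (a). By Cauchy stability we may start at a late time, which we rename $t=0$. Then $a-1$, $\bar N-1$, $w-2$ and as many of their derivatives as we need are bounded by $\epsilon_1e^{-\kappa t}$, with $\epsilon_1$ as small as we wish. Expanding \eqref{q}--\eqref{b} gives
\begin{equation}\label{sys}
\ddot u+Au=F=M^{\mu\nu}\nabla_\mu\nabla_\nu u+F_0,\qquad(\Delta+2)\beta=F_1 .
\end{equation}
Here $\nabla_0=\partial_t$, $M^{00}=0$, $M^{0i}=\beta^i$ and $M^{ij}=N^2q^{ij}-\beta^i\beta^j-\gamma^{ij}$. The term $F_0$ depends on $t,u,\partial u,\beta,\partial\beta,\nabla\partial\beta$. The term $F_1$ depends on $t,u,\partial u$ and is affine in $\beta,\nabla\beta,\nabla^2\beta$. Apart from a term $\mathcal L_{\dot\beta}\gamma$ in $F_0$, each term of $F$ and $F_1$ is either linear with a coefficient $O(\epsilon_1e^{-\kappa t})$, or at least quadratic.

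For a small $\eta>0$ and a large even $s$, both fixed below, put
\[
E_{k,b}=\|u\|_{H^{k+1}_b}+\|\dot u\|_{H^k_b},\qquad E_k=E_{k,0},\qquad L_k=E_{k,-2\eta}.
\]
Let $\epsilon_0=E_{s,3/2}(0)$, and in this proof let $\epsilon=C_0\epsilon_0$ and $\epsilon'=\epsilon(\epsilon+\epsilon_1)$. Assume on $[0,T]$ that
\begin{gather}
\|u\|_{C^0_{1-\eta}}\le\epsilon\jt^{-1/2},\qquad\|\ddot u+u\|_{C^0_{1-\eta}}\le\epsilon\jt^{-3/4},\label{B1}\\
E_{s-1}\le\epsilon,\qquad E_s^2+\int_0^tL_s^2\le\epsilon^2\jt .\label{B2}
\end{gather}
For large $C_0$ this holds with $T=1$, so we take $T\ge1$. We shall improve these bounds. Implicit constants do not depend on $C_0$, $\epsilon_1$ or $T$.

\medskip\noindent\emph{Step 1: first consequences.}
Apply the elliptic estimate to the equation for $\beta$ and to its time derivative. Use the first equation \eqref{sys} for $\ddot u$ and absorb the small terms. With Moser's product estimates on unit balls, this gives, for $k=s-1,s$ and $|b|\le3/2$,
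\begin{equation}\label{ell}
\|\beta\|_{H^{k+2}_b}+\|\dot\beta\|_{H^{k+1}_b}+\|F_0\|_{H^k_b}\lesssim(\epsilon+\epsilon_1)E_{k,b}.
\end{equation}
Now estimate the energies of $A^ju$, $j\le s/2$, with the weight $\cosh^3r$. The operator $\partial_t^2+A$ contributes an absolute growth rate, and all other terms contribute $O(\epsilon+\epsilon_1)$. Hence
\begin{equation}\label{crude}
E_{s,3/2}\lesssim\epsilon_0e^{C_1t},
\end{equation}
with $C_1$ independent of $s$ and $\eta$. Fix $\eta\le1/20$ with $12\eta C_1\le\kappa$.

The equations convert time derivatives into spatial ones. So \eqref{B2} and \eqref{crude} give
\[
|\partial^ju|\lesssim\epsilon\min(1,e^{C_1t-3r/2}),\qquad j\le s-2 .
\]
Interpolate this with \eqref{B1} on unit space-time cylinders. We fix $s$ so large that, for $j\le20$,
\begin{equation}\label{pt}
\begin{gathered}
|\partial^ju|\lesssim\epsilon\jt^{-2/5}e^{-3r/4},\qquad|\partial^j(\ddot u+u)|\lesssim\epsilon\jt^{-7/10}e^{-3r/4},\\
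|\partial^ju|\lesssim\epsilon\,e^{\kappa t/2}e^{-(1+2\eta)r}.
\end{gathered}
\end{equation}
The last bound uses the power $6\eta$ of \eqref{crude}. It controls the linear terms with decaying coefficients. The weighted H\"older estimate for \eqref{b} and its time derivatives now gives
\begin{equation}\label{bpt}
\|\partial^j\beta\|_{C^0_{1+2\eta}}\lesssim\epsilon'\jt^{-4/5},\qquad j\le16 .
\end{equation}

\medskip\noindent\emph{Step 2: pointwise decay.}
The slowly decaying part of $u$ oscillates with frequency $1$, and its square has the nonresonant frequencies $0$ and $2$. A related mechanism occurs for one-dimensional Klein--Gordon equations with localized nonlinearities \cite{LLS}. If $y_i=\ddot v_i+v_i$, then
\[
\partial_t(\partial_t^2+4)(v_1v_2)=3y_1\dot v_2+3\dot v_1y_2+\dot y_1v_2+v_1\dot y_2 .
\]
Apply this to the terms of $F$ and $F_1$ that are quadratic in $u$ and its derivatives, with time-independent coefficients. By \eqref{pt} and \eqref{bpt}, all other terms except $\mathcal L_{\dot\beta}\gamma$ are $O(\epsilon'\jt^{-6/5}e^{-(1+2\eta)r})$, together with the derivatives we need. In that remaining term substitute $\beta=(\Delta+2)^{-1}F_1$. We obtain
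\begin{equation}\label{Fb}
\sum_{j\le3}\|\partial_t^jF\|_{C^8_{1+2\eta}}\lesssim\epsilon'\jt^{-4/5},\qquad
\|\partial_t^2(\partial_t^2+4)F\|_{C^8_{1+2\eta}}\lesssim\epsilon'\jt^{-11/10}.
\end{equation}

Put $F_2=\frac13(\ddot F+3F)$ and $F_3=-\frac13\partial_t^2(\partial_t^2+4)F$, so that $F=\ddot F_2+F_2+F_3$. Let $u_0$ be the free solution with the data of $u$, and let $*$ denote convolution over $[0,t]$. Duhamel's formula and two integrations by parts give
\begin{align*}
u&=u_0+F_2-\dot S(t)F_2(0)-S(t)\dot F_2(0)+(\ddot S+S)*F_2+S*F_3,\\
\ddot u+u&=\ddot u_0+u_0+F+(\ddot S+S)*F .
\end{align*}
Apply $P$ and use Lemma \ref{lin}(i) with \eqref{Fb}, noting that $P=\dot S(0)P$. The remaining component is fixed by the gauge: \eqref{proj} and \eqref{g2} give $P_1\mathring h=-A^{-1}P_1\LL\mathcal G$. This and its first two time derivatives are $O(\epsilon^2\jt^{-4/5})$ in $C^0_{1-\eta}$. Altogether
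\begin{equation}\label{I1}
\jt^{1/2}\|u\|_{C^0_{1-\eta}}+\jt^{4/5}\|\ddot u+u\|_{C^0_{1-\eta}}\lesssim\epsilon_0+\epsilon' .
\end{equation}

\medskip\noindent\emph{Step 3: energy and local energy.}
The rate $\jt^{-1/2}$ is not integrable, so we also use the spatial decay of the coefficients, as in \cite{MS}. Substitute again for $\beta$ in $\mathcal L_{\dot\beta}\gamma$, and split $F_0=F_0'+F_0''$ into its linear and nonlinear parts. Moser's estimates on unit balls, with \eqref{ell}, \eqref{pt} and \eqref{bpt}, give for $k=s-1,s$
\begin{equation}\label{tame}
\|F_0'\|_{H^k_b}\lesssim\epsilon_1e^{-\kappa t}E_{k,b},\qquad\|F_0''\|_{H^k_{2\eta}}\lesssim\epsilon\jt^{-2/5}L_k .
\end{equation}
The same splitting and bounds hold for $M^{\mu\nu}\nabla_\mu\nabla_\nu u$ in $H^{k-1}$, and for $[\nabla^k,M^{\mu\nu}\nabla_\mu\nabla_\nu]u$ in $H^0$. Put
\[
\mathcal R_k=\epsilon\jt^{-2/5}L_k^2+\epsilon_1e^{-\kappa t}E_k^2 .
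\]
Pair \eqref{sys} with $A^k\dot u$ and integrate the top-order term by parts. Since $A\ge1$, we get
\begin{equation}\label{en}
E_k^2\lesssim\epsilon_0^2+\int_0^t\mathcal R_k,\qquad k=s-1,s .
\end{equation}

Next let $v=A^{s/2}u$, $\zeta=\tanh(2\eta r)$ and $X=\zeta\partial_r$. Then $\zeta_r\asymp e^{-4\eta r}$ and $\zeta\coth r\ge\zeta_r$. The operator $\mathcal X=\nabla_X+\frac12\dv X$ is skew, and
\[
\langle Av,\mathcal Xv\rangle=\int\Bigl(\zeta_r|\nabla_rv|^2+\zeta\coth r\,|\nabla_\perp v|^2+O\bigl(\zeta|v||\nabla_\perp v|+|v|^2\bigr)\Bigr).
\]
The curvature term contains only the angular derivatives $\nabla_\perp v$, because $X$ is radial. It can therefore be absorbed at the cost of $C\|v\|_{L^2}^2\lesssim E_{s-1}^2$. Consequently
\[
-\frac d{dt}\langle\dot v,\mathcal Xv-\tfrac14\zeta_rv\rangle\ge\frac14\int\zeta_r(|\dot v|^2+|\nabla v|^2)-CE_{s-1}^2-\langle A^{s/2}F,\mathcal Xv-\tfrac14\zeta_rv\rangle .
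\]
After integration by parts, the last term is $O(\mathcal R_s)$ plus the time derivative of a quantity $O(E_s^2)$. Interior elliptic estimates and \eqref{en} give
\begin{equation}\label{mor}
E_s^2+\int_0^tL_s^2\lesssim\epsilon_0^2+\int_0^t(E_{s-1}^2+\mathcal R_s).
\end{equation}

\medskip\noindent\emph{Step 4: closing the estimates.}
One derivative below the top we can treat all of $F$ as a source. Interpolating \eqref{B2} with \eqref{crude} gives $E_{s,2\eta}\lesssim\epsilon e^{\kappa t/2}$. Hence \eqref{tame} gives
\[
\|F\|_{H^{s-1}_{2\eta}}\lesssim\epsilon\jt^{-2/5}L_s+\epsilon e^{-\kappa t/2}.
\]
By \eqref{B1}, $u$ and $\ddot u$, and hence $\dot u$, are $O(\epsilon\jt^{-1/2})$ in $C^0_{1-\eta}\subset H^0_{-2\eta}$. The operator $\pi(A)$ is elliptic of order $12$, so Lemma \ref{lin}(ii) gives
\[
L_{s-1}\lesssim\epsilon\jt^{-1/2}+\jt^{-2}*\bigl(\epsilon\jt^{-2/5}L_s\bigr).
\]
Young's inequality and dyadic summation of \eqref{B2} yield $\int_0^tL_{s-1}^2\lesssim\epsilon^2\jt^{1/5}$. Since $1/5<2/5$, a second dyadic summation gives $\int_0^t\mathcal R_{s-1}\lesssim\epsilon\epsilon'$. Also $\int_0^t\mathcal R_s\lesssim\epsilon\epsilon'\jt$. Thus \eqref{en} and \eqref{mor} imply
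\begin{equation}\label{I2}
E_{s-1}^2\lesssim\epsilon_0^2+\epsilon\epsilon',\qquad E_s^2+\int_0^tL_s^2\lesssim(\epsilon_0^2+\epsilon\epsilon')\jt .
\end{equation}

Choose $C_0$ large, and then $\epsilon_1$ and $\epsilon_0$ small. Then \eqref{I1} and \eqref{I2} improve \eqref{B1} and \eqref{B2} by a factor $2$. The solution is therefore global, and \eqref{B1}, \eqref{pt} and \eqref{bpt} give the decay stated in (a).

The metric $g$ is uniformly close to $-dt^2+\gamma$, so $t\to\infty$ along every future-inextendible causal curve. The physical length of such a curve is at most $\int\Omega\sup N\,dt$. The remaining claims follow from \eqref{tau} and
\[
\Omega\theta_J=\theta+\frac{3\dot\Omega}{N\Omega}\to-3\kappa,\qquad
\Omega^2R_J=\frac2{N^2}-4w+\frac{6\ddot\Omega}{N^2\Omega}-\frac{3\dot w\dot\Omega}\Omega\to6(\kappa^2-1).
\]
This proves (a). \qed

\subsection{The unstable collapses}

We prove (b). Let $p_\infty<\sqrt2$ and rename $t_0$ as $0$.

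\medskip\noindent\emph{Step 1: the linearized equations.}
Linearize \eqref{q} and apply $P_2$. Linearize \eqref{l}, using \eqref{con} for $N\theta$. Both $x=P_2\mathring h$ and $x=n$ obey closed equations
\begin{equation}\label{hill}
\ddot x+b_1\dot x+(\mu\bar N^2/a^2+b_0)x=0 .
\end{equation}
In the tensor case $\mu=A$, $b_1=\dot p/p$ and $b_0=0$. In the scalar case $\mu=\Delta$, and $b_1=-\frac43\dot{\bar\ell}$, $b_0=4\bar N^2$ up to exponentially decaying terms. In both cases $\mu=\rho^2+1$ ranges over $[1,\infty)$ and $\int b_1dt$ is bounded.

These two variables determine the others. Since $\dv\LL$ is invertible, we can write $h=P_2\mathring h+\mathcal L_Y\gamma+\psi\gamma$. Equations \eqref{con}, \eqref{g2} and \eqref{b} linearize to
\begin{equation}\label{slave}
(\Delta+3)\psi=\alpha_1n+\alpha_2\dot n,\qquad(\Delta+2)Y=-d(n+\tfrac12\psi),\qquad(\Delta+2)\beta=\alpha_3\,dn,
\end{equation}
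where the $\alpha_i(t)$ are bounded with all derivatives.

\medskip\noindent\emph{Step 2: a resonance always exists.}
By Lemma \ref{bg}, the coefficients of \eqref{hill} converge exponentially to functions with some period $T_0$. Let $\nu(\mu)\ge0$ be the Floquet growth rate of the limiting equation. With $d\varsigma=\bar Ndt/a$, the Liouville transformation turns \eqref{hill} into $-v_{\varsigma\varsigma}+\mathcal Vv=\mu v$ with $\mathcal V$ bounded. Growth rates are thus $O(\mu^{-1/2})$ for large $\mu$. So the maximum $\nu$ of $\nu(\mu)$, over $\mu\ge1$ and over both cases, is attained at some $\mu_*=\rho_*^2+1$.

We claim that $\nu>0$. In the limiting tensor equation $\mathcal V=a_{\varsigma\varsigma}/a$, and $y=a^2$ satisfies
\[
y_\varsigma^2=4y^2-\tfrac83y^3-\tfrac23p_\infty^2 .
\]
The cubic has distinct roots, so $y$ is a nonconstant elliptic function. It has a complex zero $\varsigma_0$, which is simple because $p_\infty\neq0$. There $\mathcal V\sim-\frac14(\varsigma-\varsigma_0)^{-2}$.

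Define the Korteweg--de Vries differential polynomials by $R_0=1$ and
\[
\partial_\varsigma R_{j+1}=\bigl(-\tfrac14\partial_\varsigma^3+\mathcal V\partial_\varsigma+\tfrac12\mathcal V_\varsigma\bigr)R_j .
\]
If a smooth real periodic potential has only finitely many instability intervals, then some nontrivial constant linear combination of the $R_j$ vanishes \cite{Fl}. In our case this relation would extend meromorphically to $\varsigma_0$. But there $R_j\sim r_j(\varsigma-\varsigma_0)^{-2j}$, with
\[
r_{j+1}=-\frac{2j+1}{2j+2}\Bigl(j+\frac12\Bigr)^2r_j\ne0 .
\]
The $R_j$ are therefore independent. So there are instability intervals at arbitrarily large $\mu$, and $\nu>0$.

The propagator of \eqref{hill} satisfies
\begin{equation}\label{prop}
\|\mathcal U(t,t';\mu)\|\le C\sqrt\mu\,e^{\nu(t-t')},\qquad t\ge t'\ge0 .
\end{equation}
For large $\mu$ this follows from the Liouville form. For bounded $\mu$, the limiting monodromy matrix has determinant $1$ and trace at most $2\cosh\nu T_0$ in modulus. Chebyshev's formula bounds its $j$th power by $Ce^{j\nu T_0}$. Gronwall's inequality handles the integrable perturbation.

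Near $\mu_*$ the Floquet multipliers are real and distinct. Variation of constants gives, uniformly for such $\mu$,
\begin{equation}\label{lev}
(x,\dot x)=e^{\nu(\mu)t}\bigl(c(\mu)\mathcal P(t,\mu)+o(1)\bigr).
\end{equation}
Here $\mathcal P$ is continuous and $2T_0$-periodic, $c$ is continuous, and $\nu(\mu)$ is Lipschitz. The number $c(\mu_*)$ is a nonzero linear functional of the initial vector.

\medskip\noindent\emph{Step 3: exact data.}
We work in the case, tensor or scalar, in which $\nu$ is attained. In the tensor case let $f$ be trace-free and divergence-free, and take
\[
(q,K)=\bigl(\bar q+\varepsilon f,\ \tfrac13\bar\theta q\bigr)\quad\text{or}\quad(\bar q,\ \bar K+\varepsilon f).
\]
In the scalar case let $f=(\Delta+3)f_0$, and take
\[
(q,K)=\bigl((1+\varepsilon f_0)\bar q,\ \tfrac13\bar\theta q\bigr)\quad\text{or}\quad\bigl(\bar q,\ \bar K+\varepsilon(\nabla^2f_0-f_0\gamma)\bigr).
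\]
All four families satisfy $\dv_qK=d\theta$ exactly. To first order they excite only the chosen case. By \eqref{con} and $Dq=2NK$, the two families in each case give $(x,\dot x)(0)=\mathbf v f$ for two independent vectors $\mathbf v\in\mathbb R^2$. Imposing \eqref{gauge} does not change $x$ to first order. We choose a family with $c(\mu_*)\ne0$, and write $x(t,\mu)$ for the solution of \eqref{hill} with initial vector $\mathbf v$.

Choose $t_1$ at which both components of $\mathcal P(t_1,\mu_*)$ are nonzero, and let $T\to\infty$ through $t_1+2T_0\mathbb N$. Fix an even Schwartz function $\omega\ge0$ with $\omega(0)>0$ and Fourier transform supported in $[-\nu/6,\nu/6]$. Put
\[
\omega_T(\rho)=\omega(T(\rho-\rho_*))+\omega(T(\rho+\rho_*)).
\]
With $e$ a unit trace-free tensor at $o$, set
\[
f=c_T\,A(A-1)P_2\,\omega_T(\sqrt{A-1})\,(\delta_oe)\qquad\text{or}\qquad f_0=c_T\,\omega_T(\sqrt{\Delta-1})\,\delta_o .
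\]
By \eqref{proj} and finite propagation speed, these are smooth and supported in $r\le\nu T/6$.

By \eqref{Pl} and \eqref{ker} there is a positive measure $d\mathfrak m_T$ on $\mathbb R$ such that
\begin{equation}\label{meas}
(\Phi(\mu)f)(o)\cdot e=\int\Phi\,d\mathfrak m_T,\qquad|\Phi(\mu)f|\le\frac{Cr}{\sinh r}\int|\Phi|\,d\mathfrak m_T,
\end{equation}
where $e=1$ in the scalar case. Its density is proportional to $\rho^2(\rho^2+4)\omega_T$, with an extra factor $\rho^2+1$ in the tensor case. We choose $c_T=O(T^3)$ to make its mass $1$. Its moments are then bounded uniformly in $T$. It concentrates at $\pm\rho_*$, and the mass within $1/T$ of these points is bounded below. Moreover
\begin{equation}\label{fs}
\|f\|_{H^k_{3/2}}\lesssim T^3e^{\nu T/4}\lesssim e^{\nu T/3},
\end{equation}
and likewise for $f_0$. From here on, constants are independent of $T$.

\medskip\noindent\emph{Step 4: the nonlinear solution.}
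We use Grenier's method of high-order approximate solutions \cite{Gr}. Let $z_j=(u_j,\beta_j)$ be the Taylor coefficients of $(u,\beta)$ at $\varepsilon=0$ on $[0,T]$. By \eqref{slave}, $z_1$ consists of derivatives of spectral multipliers applied to $f$. So \eqref{prop}, \eqref{meas} and interior elliptic estimates give
\begin{equation}\label{z1}
|\partial^kz_1|\le C_ke^{\nu t}(1+r)e^{-r}.
\end{equation}
Note that $(1+r)e^{-r}\in L^4(\HH)$.

By \eqref{lev}, $x(T,\mu)$ and $\dot x(T,\mu)$ have fixed signs in a fixed neighbourhood of $\mu_*$. They are at least $ce^{\nu T}$ in modulus for $|\rho\mp\rho_*|\le1/T$. The rest of the spectrum contributes $o(e^{\nu T})$ to \eqref{meas}. Hence $|\dot h_1(T,o)|\ge ce^{\nu T}$ in the tensor case, and $|n_1(T,o)|\ge ce^{\nu T}$ in the scalar case. In the first case $\sigma_1=a^2\dot h_1/2\bar N$. In the second, \eqref{z1} forces $|n_1|$ to fall by half within a fixed distance of $o$. In both cases
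\begin{equation}\label{low}
\sup_{\HH}\,(|\sigma_1|+|dn_1|)(T)\ge c\,e^{\nu T}.
\end{equation}

Put $\Lambda(t)=e^{\nu T-2\nu(T-t)/3}$, so that $\Lambda\ge e^{\nu t}$ on $[0,T]$ and $\Lambda(0)=e^{\nu T/3}$. We claim that
\begin{equation}\label{zj}
\|\partial^kz_j\|_{L^2}\le C_{jk}\Lambda^j\qquad(j\ge2,\ k\ge0).
\end{equation}
The coefficient $z_j$ satisfies \eqref{hill} and \eqref{slave} with sources. These are sums of products of at least two derivatives of earlier $z_i$, whose indices add up to $j$. By \eqref{z1} and induction, the sources and their time derivatives are $O(\Lambda^j)$ in every $H^k$. By \eqref{fs}, the data are $O(\Lambda(0)^j)$. Since $2j/3>1$, Duhamel's formula and \eqref{prop} bound $P_2\mathring h_j$ and $n_j$. Then \eqref{slave} bounds the rest, which proves \eqref{zj}.

Take $\varepsilon=\delta e^{-\nu T}$, so that $\varepsilon\Lambda\le\delta$. The sum $\sum_{j\le J}\varepsilon^jz_j$ is $O(\delta)$ in every $C^k$. It solves \eqref{q}--\eqref{b} up to errors that are $O((\varepsilon\Lambda)^{J+1})$ in every $H^k$, together with their time derivatives. It matches the data to the same order.

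Let $\tilde u$ be the difference between the exact $u$ and this approximation, and let $\tilde E$ be its wave energy norm at the level $H^9\times H^8$. Equation \eqref{b} controls the difference of the shifts in $H^{10}$ and its time derivative in $H^9$, as in \eqref{ell}. While $\tilde E\le\delta\le\delta_J$, with $\delta_J$ small enough, the energy estimate gives
\[
\frac{d\tilde E}{dt}\le C_2\tilde E+C_J(\varepsilon\Lambda)^{J+1},
\]
where $C_2$ depends only on the background. Fix $J$ with $\frac23\nu(J+1)>C_2$. Then $\tilde E\lesssim(\varepsilon\Lambda)^{J+1}$, so for small $\delta$ the solution exists on all of $[0,T]$. By \eqref{low} and \eqref{zj},
\[
\sup_{\HH}\,(|\sigma|+|d\ell|)(T)\ge c\delta-C\delta^2 .
\]
Fix $\delta$ so that the right side is positive. By \eqref{fs}, the initial perturbation is $O(\delta e^{-2\nu T/3})$ in every $H^k_{3/2}$, which tends to zero. This proves (b). \qed

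\section{Conclusion}

The collapse found in \cite{MF} does not require symmetry. For every $0<\xi<1/6$ and $\lambda>0$, an open set of inhomogeneous universes ends in a crunch with scale factor $\kappa\tau$ and $\phi\propto1/\tau$. The scalar curvature diverges there when $\xi\neq1/8$. For $\xi=1/8$ the limiting metric is the flat Milne metric, although the field still diverges.

Only one isotropic solution is robust in this sense. In all the others the Einstein-frame scale factor keeps oscillating and amplifies perturbations by parametric resonance. The physical shear or acceleration then reaches a fixed fraction of the collapse rate $1/\tau$.

The theorem concerns perturbations that decay at spatial infinity, posed on a slice of constant $\phi$. A homogeneous isotropic perturbation of the stable solution leads to one of the unstable ones. We have not determined the final state reached after the instability, nor the behaviour on compact hyperbolic slices, where waves cannot disperse.

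\end{document}
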